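\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\frk}{\mathfrak}
\newcommand{\mcl}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A short proof that percolation on random quadrangulations\\ converges to SLE$_6$ on the Brownian disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Miller showed that a free Boltzmann quadrangulation with simple boundary, decorated by the exploration path of critical face percolation, converges in the Gromov-Hausdorff-Prokhorov-uniform topology to a Brownian disk decorated by chordal SLE$_6$. We give a short proof of this theorem. It uses neither their characterization of SLE$_6$ on Brownian surfaces nor any estimate for crossings of annuli. The main point is that the limiting exploration is H\"older continuous of every order less than $1/3$, while a near-geodesic of the Brownian disk meets at most $\delta^{-1/3+\alpha}$ of the time-$\delta$ increments of an independent SLE$_6$, for some $\alpha>0$. This gives a measure-preserving $1$-Lipschitz map from the SLE$_6$-decorated disk to any subsequential limit. Both spaces are Brownian disks, so the map is an isometry.
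\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The interfaces of critical planar percolation are expected to converge to SLE$_6$, and for site percolation on the triangular lattice this goes back to Smirnov~\cite{smirnov}. When the lattice is replaced by a uniform random planar map, the underlying space has a scaling limit of its own. For maps with the topology of the disk this limit is the Brownian disk~\cite{bm,gm-simple}. Miller and Sheffield~\cite{ms1,ms2,ms3} identified it with a $\sqrt{8/3}$-Liouville quantum gravity (LQG) surface, which has a conformal structure and on which SLE$_6$ therefore makes sense.

Gwynne and Miller~\cite{gm-perc} proved that the percolation exploration on a random quadrangulation converges to this curve, jointly with the graph metric and the area measure. Their work is a starting point for the convergence of all percolation interfaces on triangulations~\cite{ghs} and of the Cardy embedding~\cite{hs}. The purpose of this paper is to give a short proof of their main theorem, which is Theorem~\ref{thm-main} below.

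\subsubsection{Earlier work}

The proof in~\cite{gm-perc} first establishes tightness of the exploration path. It then identifies a subsequential limit by means of a characterization of SLE$_6$ on the Brownian disk. That characterization is the subject of a separate long paper~\cite{gm-char}, where it is derived from a characterization of space-filling SLE and serves as a substitute for conformal removability. One of its hypotheses is that the limit is homeomorphic to an SLE$_6$-decorated disk. Checking this takes a bound on the number of times the exploration can cross a metric annulus~\cite[Section 6]{gm-perc}, together with a topological theorem on almost injective maps.

We know of no other proof. The recent paper of Mourichoux and Riera~\cite{mr} proves tightness for continuum peeling explorations of the Brownian half-plane, and points to the same characterization as the way to identify the limit.

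\subsubsection{Remarks on proof strategy}

The exploration cuts the map into \emph{bubbles}, and the left/right boundary length process records how they are attached to each other. In the scaling limit, the bubbles and this process have the same joint law as for SLE$_6$. So we have two Brownian disks assembled from the same pieces: $(H,d)$, which carries an SLE$_6$ curve $\eta$, and a subsequential limit $(\wt H,\wt d)$, which carries a curve $\wt\eta$. We show that they coincide in three steps.
\begin{enumerate}
\item Both curves are H\"older continuous of every order less than $1/3$. One argument handles both, using only the boundary length process and distances along the boundary of a Brownian disk.
\item A near-geodesic of $H$, chosen independently of $\eta$, meets at most $\delta^{-1/3+\alpha}$ of the sets $\eta([j\delta,(j+1)\delta])$. Copy this path into $\wt H$. Its excursions in the bubbles do not get longer, and each of these sets costs at most $\delta^{1/3-o(1)}$ to cross. Hence $\wt d\le d$.
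\item The two metric measure spaces have the same law, so $\wt d=d$.
\end{enumerate}
The third step shows that no extra points are glued together in the limit, which is what the crossing estimates were for. Two further parts of the original proof also shrink. Convergence of the boundary length process follows from Fatou's lemma, with no overshoot estimates. Uniform convergence of the exploration path is obtained last, from the fact that the bubbles carry all of the mass, so there is no separate tightness argument for the path.

Several ingredients are borrowed. From~\cite{gm-perc} we take the comparison of the peeling process with a random walk, the joint limits of the bubbles and unexplored regions, the argument that no mass is lost, and the ideas of mapping $H$ to $\wt H$ and of controlling the curve through boundary distances between large jumps. We prove what we need of these here. Bounding how often a geodesic meets an independent SLE curve is the idea behind the metric gluing theorems for simple SLE~\cite{gm-gluing,hm}. Turning a one-sided comparison of metrics into an equality by means of an identity in law is a device from the theory of the Brownian map~\cite{lg-uniqueness,bjm}. What is new is that the H\"older bound of the first step allows these last two ideas to be used for the non-simple curve SLE$_6$.

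Our external inputs are the peeling formulas of~\cite{ac}, the scaling limit of the undecorated map~\cite{gm-simple}, the description of SLE$_6$ on a quantum disk~\cite{gm-sle6}, and standard facts about SLE and the LQG metric. They are stated in Sections~\ref{sec-prelim} and~\ref{sec-peel-prob}.

\subsection{Preliminary definitions}

\subsubsection{Quadrangulations with simple boundary}

We consider planar maps whose external face is bounded by a simple cycle and whose other faces have degree four. The length of the cycle is the \emph{perimeter}. The map with a single edge is included, with perimeter~$2$. For even $p$, the \emph{free Boltzmann} law on such maps with perimeter $p$, rooted on the boundary, gives a map with $k$ interior vertices probability $12^{-k}/\frk Z(p)$. By~\cite{bg},
\begin{equation}\label{eq-w}
w(p):=54^{-p/2}\,\frk Z(p)\sim \mathrm{const}\cdot p^{-5/2}\qquad\text{as } p\to\infty .
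\end{equation}
Graphs are made into length spaces by viewing each edge as a unit interval.

\subsubsection{The percolation exploration}\label{sec-def-perc}

Let $Q$ be a free Boltzmann quadrangulation of perimeter $l_L+l_R$. Color its faces independently, white with probability $3/4$ and black otherwise. Going counterclockwise from the root edge $\mathbf e$, color the next $l_R$ boundary edges black and the remaining $l_L$ edges white. The white (left) arc has $\mathbf e$ at one end and the \emph{target edge} $\mathbf e_*$ at the other. Let $v_*$ be the endpoint of $\mathbf e_*$ at which the two arcs meet.

Set $\ol Q_0=Q$. The boundary of the \emph{unexplored quadrangulation} $\ol Q_j$ consists of a white arc of $W_j^L$ edges and a black arc of $W^R_j$ edges, both running from $v_*$ to a vertex $v_j$ called the \emph{tip}. Let $e_{j+1}$ be the last edge of the white arc. If $e_{j+1}=\mathbf e_*$, the exploration stops and we put $\mcl J=j$. Otherwise, in step $j+1$ we \emph{peel} the face of $\ol Q_j$ incident to $e_{j+1}$, that is, we reveal and remove it. This leaves at most three quadrangulations with simple boundary. The one containing $\mathbf e_*$ is $\ol Q_{j+1}$, and its new boundary edges get the color of the peeled face. The others are called \emph{bubbles}. For $j>\mcl J$ we set $v_j=v_{\mcl J}$, $\ol Q_j=\{v_j\}$ and $W^L_j=W^R_j=0$.

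The \emph{exploration path} $\lambda:[0,\infty)\to Q$ traverses $e_j$ at time $j$, passes from $e_j$ to $e_{j+1}$ by way of one connecting edge, and eventually stays at $\mathbf e_*$. We will only use that $\lambda(t)$ is within bounded distance of $v_{\lfloor t\rfloor}$.

\subsubsection{The Brownian disk}

In this paper, a \emph{Brownian disk with perimeter $\frk l$} means the free Boltzmann Brownian disk $(H,d,\mu,\xi)$ of~\cite{bm}, with its metric, area measure, and boundary path $\xi:[0,\frk l]\to\partial H$. It is compact, and $\mu$ has full support and gives no mass to $\partial H$. It is obtained from the disk of perimeter $1$ by multiplying distances by $\frk l^{1/2}$ and areas by $\frk l^2$. A Brownian disk with perimeter $0$ is a point. SLE$_6$ on a Brownian disk is defined in Section~\ref{sec-lqg}.

\subsection{Main result}\label{sec-result}

Let $\frk c=2^{3/2}/3$ and let $\frk s>0$ be the universal constant in~\eqref{eq-s} below. Fix $\frk l_L,\frk l_R>0$ and positive integers $l_L^n,l_R^n$, with even sum, such that $\frk c^{-1}n^{-1/2}(l_L^n,l_R^n)\to(\frk l_L,\frk l_R)$. Let $Q^n$ be the percolated quadrangulation with these boundary lengths. We \emph{rescale} $Q^n$, and each of its sub-quadrangulations, as follows. Graph distances are multiplied by $\frk c^{-1/2}n^{-1/4}$, each vertex gets mass $(4n)^{-1}$ times its degree, and the boundary is traversed at $\frk c n^{1/2}$ edges per unit time. For $Q^n$ this defines $d^n$, $\mu^n$ and the counterclockwise boundary path $\xi^n$ started from the root. Set
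\[
\eta^n(t)=\lambda^n(\frk s n^{3/4}t),\qquad
Z^n_t=(L^n_t,R^n_t)=\frk c^{-1}n^{-1/2}\,(W^L,W^R)_{\lfloor \frk s n^{3/4}t\rfloor},\qquad
\frk Q^n=(Q^n,d^n,\mu^n,\xi^n,\eta^n).
\]
Let $\frk H=(H,d,\mu,\xi,\eta)$ be a Brownian disk with perimeter $\frk l_L+\frk l_R$, decorated by an independent chordal SLE$_6$ from $\xi(0)$ to $\xi(\frk l_R)$ parameterized by quantum natural time. Let $Z=(L,R)$ be its left/right boundary length process.

\begin{thm}[{\cite[Theorem 1.2]{gm-perc}}]\label{thm-main}
The pair $(\frk Q^n,Z^n)$ converges in law to $(\frk H,Z)$, for the two-curve Gromov-Hausdorff-Prokhorov-uniform (GHPU) topology on the first coordinate and the Skorokhod topology on the second.
\end{thm}

The half-plane version~\cite[Theorem 1.3]{gm-perc} is deduced there from this theorem by a short local coupling, which we do not repeat.

\subsection{Outline}

Section~\ref{sec-prelim} collects the results that we quote. Section~\ref{sec-peeling} proves that $Z^n\to Z$. Section~\ref{sec-holder} proves the H\"older bound, and Section~\ref{sec-compare}, the core of the paper, constructs the $1$-Lipschitz map. Section~\ref{sec-proof} completes the proof of Theorem~\ref{thm-main}.

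\section{Preliminaries}\label{sec-prelim}

\subsection{Notational conventions}

The letter $C$ denotes a finite constant, possibly random, which may change from line to line. We write $\delta=2^{-m}$ throughout Sections~\ref{sec-holder} and~\ref{sec-compare}. A \emph{dyadic interval} of length $\delta$ is one of the form $[j\delta,(j+1)\delta]$. Every definition or statement about the left side $(L,W^L,\ell)$ is also made for the right side $(R,W^R,r)$.

The Skorokhod distance between c\`adl\`ag paths $z,z'$ on $[0,\infty)$ with limits at infinity is the infimum of $\|z\circ\phi-z'\|_\infty\vee\|\phi-\mathrm{id}\|_\infty$ over increasing homeomorphisms $\phi$ of $[0,\infty)$.

We will twice use the following fact: if real random variables $X\le Y$ have the same law, then $X=Y$ almost surely.

\subsection{The Gromov-Hausdorff-Prokhorov-uniform topology}\label{sec-ghpu}

Compact metric spaces, each with a finite measure and a given number of curves, converge in the GHPU topology if and only if they can be embedded isometrically in one compact space so that the spaces, measures and curves converge in the Hausdorff, Prokhorov and uniform senses~\cite[Proposition 1.5]{gm-uihpq}. Curves are extended to be constant outside their interval of definition.

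Suppose $X^n\to X$ and $Y^n\to Y$ are embedded in this way and $f^n:X^n\to Y^n$ are $1$-Lipschitz. By the Arzel\`a--Ascoli argument, along a subsequence there is a $1$-Lipschitz map $f:X\to Y$ such that $f^n(x^n)\to f(x)$ whenever $x^n\to x$. We then say that $f^n$ converges to $f$. In this case the images under $f^n$ of the measure and curves of $X^n$ converge to the images under $f$ of those of $X$.

\begin{thm}[{\cite[Theorem 1.4]{gm-simple}}]\label{thm-disk}
If $p^n$ is even and $\frk c^{-1}n^{-1/2}p^n\to\frk l\ge0$, then the rescaled free Boltzmann quadrangulation of perimeter $p^n$, with its boundary path, converges in law in the GHPU topology to the Brownian disk with perimeter $\frk l$.
\end{thm}

This form of the statement follows from the unit-perimeter case by scaling. It shows in particular that reversing the boundary path does not change the law of the Brownian disk.

\subsection{Liouville quantum gravity and SLE}\label{sec-lqg}

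\subsubsection{The quantum disk}

Let $(\BB D,h,-i,i)$ be a $\sqrt{8/3}$-LQG disk with left and right boundary lengths $\frk l_L$ and $\frk l_R$~\cite{dms}. The field $h$ determines an area measure $\mu$, a boundary length measure, and a length metric $d$ on $\BB D$. The metric extends continuously to $H=\ol{\BB D}$ and induces the Euclidean topology. If $\xi$ parameterizes $\partial\BB D$ counterclockwise from $-i$ by boundary length, then $(H,d,\mu,\xi)$ is a Brownian disk~\cite{ms2,lg-snake,lg-boundary}.

The metric is local: the metric of the surface $(U,h|_U)$ is the internal metric of $d$ on $U$ (see~\cite{gm-metric} or~\cite[Lemma 7.5]{gm-char}). So if $(U,h|_U)$ is a quantum disk, the corresponding Brownian disk $B$ comes with a $1$-Lipschitz map $B\to H$. This map is a homeomorphism from the interior of $B$ onto $U$ which preserves areas and lengths of paths. It sends the boundary path of $B$ to the parameterization of $\partial U$ by quantum length. We simply say that \emph{$U$ is a Brownian disk}.

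There is a deterministic $\beta>0$ such that almost surely, for every compact $K\subset\BB D$ and every $\zeta>0$, there is a $C$ with
\begin{align}
|z-z'|&\le C\,d(z,z')^\beta &&\text{for all } z,z'\in K,\label{eq-euclid}\\
\mu(\{z':d(z,z')\le u\})&\le C\,u^{4-\zeta} &&\text{for all } z\in K,\ u\in(0,1).\label{eq-volume}
\end{align}
For the Gaussian free field these are~\cite[Theorem 1.7]{dfgps} and~\cite[Theorem 1.1]{afs}; the second also follows from~\cite[Corollary 6.2]{lg-geodesics}. They carry over to $h$ by local absolute continuity.

\subsubsection{SLE$_6$ and its boundary length process}

Let $\eta$ be a chordal SLE$_6$ in $\BB D$ from $-i$ to $i$, sampled independently of $h$ and then parameterized by quantum natural time~\cite{dms}. It reaches $i$ at a time $\sigma$ and stays there afterwards. We also write $\eta$ for its range. By~\cite{beffara}, for each compact $K\subset\BB D$ there is a deterministic $C$ with
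\begin{equation}\label{eq-hit}
\BB P\big[\eta\text{ comes within Euclidean distance $u$ of $z$}\big]\le Cu^{1/4}\qquad\text{for all } z\in K,\ u>0 .
\end{equation}
In particular $\mu(\eta)=0$. We also use that SLE$_6$ has no double points on the boundary of its domain~\cite[Remark 5.3]{mw}.

For $t<\sigma$, let $D_t$ be the component of $\BB D\setminus\eta([0,t])$ with $i$ on its boundary. Let $L_t$ and $R_t$ be the quantum lengths of the left and right arcs of $\partial D_t$ between $i$ and $\eta(t)$. For $t\ge\sigma$ set $Z_t=(0,0)$. Note that our $Z$ starts from $(\frk l_L,\frk l_R)$, while in~\cite{gm-sle6,gm-perc} it is translated to start from the origin.

Let $Z^\infty$ be a pair of independent $3/2$-stable processes with no upward jumps, started from $(\frk l_L,\frk l_R)$. Each coordinate makes jumps of size at least $x$ at rate $\frk b x^{-3/2}$, where the constant $\frk b>0$ is fixed by the normalization of quantum natural time.

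\begin{thm}[{\cite[Theorems 1.1 and 1.2]{gm-sle6}}]\label{thm-sle}
\leavevmode
\begin{enumerate}
\item\label{it-rn} Almost surely $\sigma<\infty$ and $Z_t\to(0,0)$ as $t\uparrow\sigma$. For each $t$, the law of $Z|_{[0,t]}$ restricted to $\{t<\sigma\}$ has density
\[
\Big(\frac{L_t+R_t}{\frk l_L+\frk l_R}\Big)^{-5/2}\,\mathbf 1\Big\{\min_{[0,t]}(L\wedge R)>0\Big\}
\]
with respect to the law of $Z^\infty|_{[0,t]}$.
\item\label{it-future} Given $Z|_{[0,t]}$, on $\{t<\sigma\}$, the domain $D_t$ rooted at $\eta(t)$ is a Brownian disk with perimeter $L_t+R_t$.
\item\label{it-bubbles} The components of $\BB D\setminus\eta$ correspond to the jumps of $L$ and $R$. Root each at the point where $\eta$ closes it off. Given $Z$, they are independent Brownian disks whose perimeters are the sizes of the jumps.
\end{enumerate}
\end{thm}

By assertion~\ref{it-rn}, the jump sizes are distinct, $L$ and $R$ never jump together, and the jump times are dense in $[0,\sigma)$ and are not dyadic rationals. Let $\Delta_1>\Delta_2>\cdots$ be the jump sizes and $\tau_1,\tau_2,\dots$ the corresponding times. Let $U_k$ be the component closed off at time $\tau_k$. We write $\frk B_k=(B_k,d_k,\mu_k,\xi_k)$ for the associated Brownian disk and $f_k:B_k\to H$ for the map described above. The path $\xi_k$ starts from the root, and runs counterclockwise if $L$ jumps at $\tau_k$ and clockwise if $R$ does. Since $\mu(\eta\cup\partial\BB D)=0$,
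\begin{equation}\label{eq-mass-sle}
\mu=\sum_k (f_k)_*\mu_k .
\end{equation}

\subsection{Distances along the boundary of the Brownian disk}

The next lemma is a weak form of~\cite[Lemma 3.2]{gm-gluing}. We include the short proof.

\begin{lem}\label{lem-bdy}
Let $\zeta\in(0,1/2)$. For a Brownian disk with perimeter $\frk l$, the variable
\[
A:=\frk l^{-\zeta}\sup_{x\ne y}\frac{d(\xi(x),\xi(y))}{|x-y|^{1/2-\zeta}}
\]
has finite moments of all orders, and its law does not depend on $\frk l$.
\end{lem}

\begin{proof}
By scaling, take $\frk l=1$. The area has density $(2\pi a^5)^{-1/2}e^{-1/(2a)}$, so its inverse is integrable. By Cauchy--Schwarz, it suffices to bound the moments of $A$ under the law biased by the area.

Under this law the disk has the following construction~\cite[Section 2]{bm}. Let $X$ be $\sqrt3$ times a Brownian bridge on $[0,1]$, and give $x\in[0,1]$ the label $X_x$. Graft onto $[0,1]$ an independent Poisson process of trees with Brownian labels, shifting the labels of a tree grafted at $x$ by $X_x$. Trees whose labels descend more than $u$ below that of their root occur at rate $\mathrm{const}\cdot u^{-2}$. For $x<y$ one has $d(\xi(x),\xi(y))\le X_x+X_y-2M$, where $M$ is the infimum of the labels on $[x,y]$ and on the trees grafted strictly between $x$ and $y$.

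Take $u=(y-x)^{1/2}$. The number $N$ of trees in $(x,y)$ which descend more than $u$ is Poisson with constant mean. Applying the bound between consecutive such trees gives
\[
d(\xi(x),\xi(y))\le 2(N+1)\Big(u+\max_{[x,y]}X-\min_{[x,y]}X\Big).
\]
So the $k$th moment of this distance is at most $C_k(y-x)^{k/2}$ for every $k$. Kolmogorov's criterion now gives the claim.
\end{proof}

\section{Boundary length processes}\label{sec-peeling}

The goal of this section is the following statement.

\begin{prop}\label{prop-Z}
We have $Z^n\to Z$ in law in the Skorokhod topology.
\end{prop}

In Section~\ref{sec-peel-prob} we describe the law of one peeling step. In Section~\ref{sec-Z-proof} we compare the resulting Markov chain with Theorem~\ref{thm-sle}.

\subsection{Peeling probabilities}\label{sec-peel-prob}

The \emph{type} $\omega$ of a step records how the peeled face is attached to the boundary, relative to $\mathbf e_*$. It determines the perimeters of the bubbles, the number $E\in\{1,2,3\}$ of new boundary edges, and the numbers $c_L,c_R$ of white and black boundary edges which pass into bubbles. In such a step,
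\begin{equation}\label{eq-increment}
W^L\text{ changes by } E\,\mathbf 1_{\text{white}}-1-c_L,\qquad W^R\text{ changes by } E\,\mathbf 1_{\text{black}}-c_R .
\end{equation}

Call the distance from $v_*$ along the white arc the \emph{height} of a vertex of this arc, and likewise for the black arc. Since $E\le3$, we have the following two facts.
\begin{enumerate}[(P1)]
\item For $i\le j\le\mcl J$, the white arcs of $\ol Q_i$ and $\ol Q_j$ coincide up to height $\min_{[i,j]}W^L-3$.
\item A bubble made on the left in step $j$ is bounded by at most two sides of the peeled face and a piece of the white arc of $\ol Q_{j-1}$ with heights in $[W_j^L-3,W^L_{j-1}]$.
\end{enumerate}
We start the boundary path of a bubble at the lowest vertex of this piece, and run it along the piece first. We start the boundary path of $\ol Q_j$ at $v_j$ and run it along the black arc first.

We next recall the peeling formulas from~\cite[Section 2]{ac}. The Boltzmann weight factorizes over the pieces left by a step. So, given the types and colors of the first $j$ steps, $\ol Q_j$ and the bubbles made so far are independent free Boltzmann quadrangulations. The next color is independent of the next type. A type $\omega$ which fits into the current boundary and changes the perimeter from $p$ to $p'$ has probability
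\begin{equation}\label{eq-step}
\nu(\omega)\,\frac{w(p')}{w(p)} .
\end{equation}
Here $\nu$ is the probability law of a step in the half-plane. It gives mass $3/8$ to the type with no bubble. It gives mass $\frac92w(p_1)$ to each of the four types with one bubble of perimeter $p_1$, two on each side. It gives mass $54\,w(p_1)w(p_2)$ to each of the three types with two bubbles of perimeters $p_1,p_2$, in which the bubbles lie both on the left, both on the right, or one on each side.

By~\cite[Proposition 3]{ac}, under $\nu$ the mean of $E$ is $2$ and the means of $c_L$ and $c_R$ are $1/2$. Both increments in~\eqref{eq-increment} are therefore centered. By~\eqref{eq-w} there is an $\frk a>0$ such that, as $k\to\infty$,
\begin{equation}\label{eq-tail}
\nu(c_L>k)=\nu(c_R>k)\sim\frk a k^{-3/2},\qquad \nu(\text{two bubbles of perimeter}>k)=O(k^{-3}).
\end{equation}
We set
\begin{equation}\label{eq-s}
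\frk s:=\frk c^{3/2}\,\frk b/\frk a .
\end{equation}

\subsection{Scaling limit of the boundary length process}\label{sec-Z-proof}

Let $\BB P^\infty$ be the law under which the types are i.i.d.\ with law $\nu$, the colors are independent as before, and $(W^L,W^R)$ is the random walk with increments~\eqref{eq-increment}. By~\eqref{eq-tail} and the stable functional limit theorem~\cite[Chapter VII]{js}, under $\BB P^\infty$ we have $Z^n\to Z^\infty$ in law on every interval $[0,t]$. The second estimate in~\eqref{eq-tail} shows that the limiting L\'evy measure is carried by the axes, which is why the two coordinates are independent.

Fix $\ep>0$ and multiply~\eqref{eq-step} along a trajectory. On the event $\{\min_{[0,t]}(L^n\wedge R^n)\ge\ep\}$, the law of the steps up to rescaled time $t$ has density
\begin{equation}\label{eq-density}
(1+o(1))\Big(\frac{L^n_t+R^n_t}{\frk l_L+\frk l_R}\Big)^{-5/2}
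\end{equation}
with respect to $\BB P^\infty$. By~\eqref{eq-w}, the $o(1)$ is uniform over trajectories and over $t$.

\begin{proof}[Proof of Proposition~\ref{prop-Z}]
\textit{Step 1: a lower bound before the terminal time.} Let $G\ge0$ be a bounded function of paths on $[0,t]$ which is continuous at almost every path of $Z^\infty$. Multiply $G$ by a continuous cutoff which vanishes when $\min_{[0,t]}(L\wedge R)\le\ep$. Apply~\eqref{eq-density}, let $n\to\infty$, and then remove the cutoff. By Theorem~\ref{thm-sle}, we get
\begin{equation}\label{eq-fatou}
\liminf_{n\to\infty}\BB E\big[G(Z^n|_{[0,t]})\big]\ge\BB E\big[G(Z|_{[0,t]});\ t<\sigma\big].
\end{equation}

\step{Step 2: a small perimeter stays small.} Let $P_j=W^L_j+W^R_j$. Since $\nu$ has total mass one,~\eqref{eq-step} shows that $\mathbf 1_{\{j\le\mcl J\}}/w(P_j)$ is a supermartingale. Also $1/w(p)$ is comparable to $p^{5/2}$. So if $L^n+R^n<\ep$ at a stopping time, the conditional probability that $L^n+R^n$ later exceeds $\ep^{1/2}$ is $O(\ep^{5/4})$, uniformly in $n$.

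\step{Step 3: conclusion.} Let $S$ be the first time in $\theta\BB N$ at which $L+R<\ep$, and define $S^n$ in the same way from $Z^n$. Since $Z_t\to(0,0)$ as $t\uparrow\sigma$, we can choose $\theta=\theta(\ep)>0$ so that $\BB P[S<\sigma]\ge1-\ep$.

Let $F$ be a Lipschitz function on Skorokhod space with values in $[0,1]$. Apply~\eqref{eq-fatou} for each $t\in\theta\BB N$, with $G$ equal to $F$ of the path stopped at $t$ times the indicator that $S=t$. Summing over $t$ with Fatou's lemma gives
\[
\liminf_{n\to\infty}\BB E\big[F(Z^n_{\cdot\wedge S^n})\big]\ge\BB E\big[F(Z_{\cdot\wedge S})\big]-\ep .
\]
By Step 2, removing the stopping on the left changes the expectation by $O(\ep^{1/2})$. On the right, $Z_{\cdot\wedge S}\to Z$ uniformly as $\ep\to0$, because $L+R$ is bounded away from zero on compact subsets of $[0,\sigma)$ and tends to zero at $\sigma$. Hence $\liminf_n\BB E[F(Z^n)]\ge\BB E[F(Z)]$. The same bound for $1-F$ finishes the proof.
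\end{proof}

\section{H\"older continuity of the exploration curve}\label{sec-holder}

In this section we isolate a structure which is shared by SLE$_6$ and by every subsequential limit of the exploration, and we show that it determines a H\"older continuous curve. Let $\mcl T$ be the set of dyadic rationals in $[0,\sigma)$. In the following definition, $\ell_q(y)$ should be thought of as the point at height $y$ on the left boundary of the unexplored region at time $q$, and $b_k$ as the boundary of the $k$th bubble.

\begin{defn}\label{def-system}
A \emph{boundary system} for $Z$ in a compact metric space $(X,\rho)$ consists of curves $\ell_q:[0,L_q]\to X$ and $r_q:[0,R_q]\to X$ for $q\in\mcl T$, and closed curves $b_k$ for $k\in\BB N$, with the following properties.
\begin{enumerate}[(B1)]
\item $\ell_q(L_q)=r_q(R_q)$.
\item If $p<q$, then $\ell_p=\ell_q$ on $[0,\min_{[p,q]}L]$.
\item If $L$ jumps at $\tau_k$, then $b_k$ is defined on $[L_{\tau_k},L_{\tau_k-}]$, and $b_k(y)=\ell_q(y)$ whenever $q<\tau_k$ and $L_{\tau_k}\le y<\inf_{[q,\tau_k)}L$.
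\item For each $\zeta\in(0,1/2)$ there is a $C$ such that for all $m\in\BB N$, $q\in\mcl T\cap2^{-m}\BB Z$ and $x,y\in[0,L_q]$,
\[
\rho(\ell_q(x),\ell_q(y))\le C\,2^{\zeta m}|x-y|^{1/2-\zeta}.
\]
\end{enumerate}
\end{defn}

For $t\in[0,\sigma)$ and $y\le L_{t-}$, where $L_{0-}:=L_0$, define
\[
g(t,y):=\begin{cases} t & \text{if } y=L_{t-},\\ \sup\{s\in[0,t):L_s\le y\} & \text{if } y<L_{t-},\end{cases}
\]
with $\sup\emptyset=-\infty$. Since $L$ has no upward jumps, it attains its minimum on compact intervals. Hence
\begin{equation}\label{eq-g}
g(t,y)\in[p,t]\qquad\text{whenever } p<t \text{ and } \inf_{[p,t)}L\le y\le L_{t-}.
\end{equation}

\begin{prop}\label{prop-curve}
Almost surely, $Z$ has the following property. For every boundary system for $Z$, the map $q\mapsto\ell_q(L_q)$ extends to a continuous curve $\psi:[0,\sigma)\to X$, which we call the \emph{tip curve}, and the following hold.
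\begin{enumerate}[(i)]
\item For each $T<\sigma$, the curve $\psi|_{[0,T]}$ is H\"older continuous of every order less than $1/3$.
\item If $q\in\mcl T$, $t\in[0,\sigma)$, and $L_t$ is the minimum of $L$ between $q$ and $t$, then $\psi(t)=\ell_q(L_t)$.
\item Let $(t,b)$ be either $(q,\ell_q)$ with $q\in\mcl T$, or $(\tau_k,b_k)$ with $\tau_k$ a jump time of $L$. For $y$ in the domain of $b$, we have $b(y)=\psi(g(t,y))$ if $g(t,y)\ge0$, and $b(y)=\ell_0(y)$ otherwise.
\end{enumerate}
\end{prop}

We first prove some estimates for $Z$, then prove the proposition, and finally check that SLE$_6$ gives a boundary system.

\subsection{Estimates for the boundary length process}

\begin{lem}\label{lem-stable}
Fix $\zeta>0$. Almost surely, for each $T<\sigma$ and all large $m$, every dyadic interval $I\subset[0,T]$ of length $\delta=2^{-m}$ has the following properties.
\begin{enumerate}[(a)]
\item There are times $\min I=s_1<\dots<s_N$ in $I$, with $N\le m^2$, such that $|L_t-L_{s_i}|\le\delta^{2/3}$ whenever $t\in I$ and $s_i$ is the last of these times which is at most $t$.
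\item On each dyadic subinterval of $I$ of length $\delta^3$, at least one of $L$ and $R$ oscillates by at most $\delta^{2/3}$.
\item In the interior of $I$, the process $L$ has at least $m^2$ jumps with size in $[\delta^{2/3+\zeta},2\delta^{2/3+\zeta}]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm-sle}, we may replace $Z$ by $Z^\infty$ and take $T$ deterministic. We show that each property fails for some $I$ with a probability which is summable in $m$.

For (a), let $s_{i+1}$ be the first time after $s_i$ at which $|L-L_{s_i}|>\delta^{2/3}$. The gaps are i.i.d., and by scaling each exceeds $\delta$ with a fixed probability $c>0$. So (a) fails for a given $I$ with probability at most $(1-c)^{m^2}$.

For (b), the oscillation of $L$ on $[0,1]$ exceeds $u$ with probability $O(u^{-3/2})$. By scaling, its oscillation on an interval of length $\delta^3$ exceeds $\delta^{2/3}$ with probability $O(\delta^2)$. By independence, this happens for both coordinates with probability $O(\delta^4)$. There are $O(\delta^{-3})$ such intervals.

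For (c), the number of such jumps is Poisson with mean a constant times $\delta^{-3\zeta/2}$.
\end{proof}

Since $L$ has no upward jumps, (a) gives $L_{s_{i+1}}\le L_{s_i}+\delta^{2/3}$. Therefore
\begin{equation}\label{eq-up}
L_t-L_s\le2m^2\delta^{2/3}\qquad\text{for all } s<t \text{ in } I .
\end{equation}

\subsection{Proof of Proposition~\ref{prop-curve}}

\begin{proof}[Proof of (i)]
Write $\psi(q)=\ell_q(L_q)=r_q(R_q)$ for $q\in\mcl T$, and let $I$ be as in Lemma~\ref{lem-stable}. Divide $I$ into dyadic intervals of length $\delta^3$, and mark those which contain one of the times $s_i$. At most $2m^2$ are marked. The others form at most $m^2$ runs of consecutive intervals, and on each run $L$ oscillates by at most $2\delta^{2/3}$. We apply (b) to the marked intervals. Thus $I$ is a union of at most $3m^2$ intervals $[p,q]$ with endpoints in $\delta^3\BB Z$, on each of which one of $L$ and $R$ oscillates by at most $2\delta^{2/3}$.

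Suppose that this coordinate is $L$, and let $y=\min_{[p,q]}L$. By (B2) we have $\ell_p(y)=\ell_q(y)$, so (B4) gives
\[
\rho(\psi(p),\psi(q))\le\rho(\ell_p(L_p),\ell_p(y))+\rho(\ell_q(y),\ell_q(L_q))\le C\delta^{-3\zeta}\big(\delta^{2/3}\big)^{1/2-\zeta}.
\]
Summing, the values of $\psi$ at the two endpoints of $I$ are within $Cm^2\delta^{1/3-4\zeta}$ of each other. As $\zeta$ is arbitrary, dyadic chaining gives both the continuous extension and (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Let $t_m=2^{-m}\lceil2^mt\rceil$ and $y_m=\min_{[t,t_m]}L$. By right-continuity, $y_m\to L_t$. The hypothesis shows that, for large $m$, we have $L\ge y_m$ between $q$ and $t_m$. So $\ell_q(y_m)=\ell_{t_m}(y_m)$ by (B2). By~\eqref{eq-up} and (B4), this point is within $C2^{\zeta m}(2m^22^{-2m/3})^{1/2-\zeta}$ of $\psi(t_m)$. Take $\zeta$ small and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of (iii)]
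First let $(t,b)=(q,\ell_q)$, and recall that $L_{q-}=L_q$. The case $y=L_q$ is the definition of $\psi$, so let $y<L_q$ and $g=g(q,y)$. If $g=-\infty$, then $L>y$ on $[0,q]$ and (B2) applies. Otherwise $L_g=y=\min_{[g,q]}L$, because $L$ is right-continuous with no upward jumps, and (ii) applies.

Now let $(t,b)=(\tau_k,b_k)$ and $y<L_{\tau_k-}$. Choose $q<\tau_k$ in $\mcl T$ with $\inf_{[q,\tau_k)}L>y$. Then $b_k(y)=\ell_q(y)$ by (B3) and $g(\tau_k,y)=g(q,y)$, so the first case applies. For $y=L_{\tau_k}$, the same choice of $q$ and (ii) give $b_k(L_{\tau_k})=\psi(\tau_k)$. Since $b_k$ is closed, this also settles the case $y=L_{\tau_k-}$.
\end{proof}

\subsection{The boundary system of SLE$_6$}

The next lemma supplies (B4), both here and for subsequential limits.

\begin{lem}\label{lem-B4}
Suppose that, for each dyadic rational $q\ge0$, we are given a space which is a Brownian disk with perimeter $L_q+R_q$ conditionally on $Z|_{[0,q]}$. Almost surely, the boundary paths of these disks satisfy the bound in (B4). Hence so do their images under any $1$-Lipschitz maps.
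\end{lem}

\begin{proof}
Let $A_q$ be the variable of Lemma~\ref{lem-bdy} for the disk at time $q$. Its moments are bounded uniformly in $q$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $A_q\le2^{\zeta m}$ for all large $m$ and all $q\in\mcl T\cap 2^{-m}\BB Z$. Since $L+R$ is bounded, the claim follows.
\end{proof}

For the SLE$_6$ curve, let $\ell_q$ and $r_q$ parameterize the left and right arcs of $\partial D_q$ by quantum length, starting from $i$. If $L$ jumps at $\tau_k$, let
\begin{equation}\label{eq-b}
b_k(y):=f_k\big(\xi_k(y-L_{\tau_k})\big),\qquad y\in[L_{\tau_k},L_{\tau_k-}].
\end{equation}

\begin{lem}\label{lem-sle-system}
Almost surely, these curves form a boundary system for $Z$ in $(H,d)$ with tip curve $\eta|_{[0,\sigma)}$. Moreover, if $q\in\mcl T$, $t\in(q,\sigma)$ and $\eta(t)\notin D_q$, then $L_t=\min_{[q,t]}L$ or $R_t=\min_{[q,t]}R$.
\end{lem}

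\begin{proof}
Both $\ell_q$ and $r_q$ end at $\eta(q)$, which gives (B1) and identifies the tip curve. Condition (B4) follows from Theorem~\ref{thm-sle} and Lemma~\ref{lem-B4}.

After time $q$ the curve is an SLE$_6$ in $D_q$. We view $\partial D_q$ as a circle of prime ends. For $t\ge q$, let $\ell_q([0,y_t])$ be the part of the left arc of $\partial D_q$ which has not been cut off by time $t$. It is an initial segment of the left arc of $\partial D_t$. So $y_t\le L_t$, and $y_t$ is non-increasing in $t$. Since SLE$_6$ has no boundary double points, whenever the curve touches the left arc of $\partial D_q$ it does so at a new point, beyond all those touched before. At such a time the left arc of $\partial D_t$ is exactly $\ell_q([0,y_t])$, so $L_t=y_t$. The value of $y_t$ does not change after the last such time before $t$, and therefore $y_t=\min_{[q,t]}L$. This proves (B2) and the last assertion of the lemma.

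If $L_{\tau_k}<\inf_{[q,\tau_k)}L$, then the arc of $\ell_q$ between these two heights is cut off at time $\tau_k$, when the curve hits $\ell_q(L_{\tau_k})$. So this arc is the initial segment of the boundary path of $U_k$, which gives (B3).
\end{proof}

\section{Comparison of metrics}\label{sec-compare}

We now show that $d$ is the largest metric which can be obtained by assembling the bubbles of $\eta$ along a boundary system. This statement takes the place of both the characterization theorem and the crossing estimates.

\begin{prop}\label{prop-compare}
Almost surely, $(h,\eta)$ has the following property. Let $(\wt H,\wt d)$ be a compact metric space and let $\wt f_k:B_k\to\wt H$, $k\in\BB N$, be $1$-Lipschitz maps. Suppose that $(\wt\ell_q,\wt r_q,\wt b_k)$ is a boundary system for $Z$ in $\wt H$, where $\wt b_k$ is given by~\eqref{eq-b} with $\wt f_k$ in place of $f_k$. Let $\wt\eta$ be its tip curve. Then there is a $1$-Lipschitz map $\Phi:H\to\wt H$ such that
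\[
\Phi\circ f_k=\wt f_k\ \text{ for all } k,\qquad \Phi\circ\eta=\wt\eta\ \text{ on }[0,\sigma),\qquad \Phi\circ\ell_0=\wt\ell_0,\qquad\Phi\circ r_0=\wt r_0 .
\]
\end{prop}

The only probabilistic estimate needed is proved in Section~\ref{sec-cells}. The rest of the argument, in Section~\ref{sec-compare-proof}, is deterministic.

\subsection{Near-geodesics meet few increments of the curve}\label{sec-cells}

For each pair of points $x,x'\in\BB D$ with rational coordinates and each rational $\theta>0$, choose a path in $\BB D$ from $x$ to $x'$ whose $d$-length is at most $d(x,x')+\theta$. We make these choices measurably in terms of $h$ alone, and let $\Gamma$ be the resulting countable family of paths. By~\eqref{eq-hit}, almost surely no point of $\BB D$ with rational coordinates lies on $\eta$.

\begin{lem}\label{lem-cells}
There is a deterministic $\alpha>0$ such that almost surely, for each $\gamma\in\Gamma$ and all large $m$, at most $\delta^{-1/3+\alpha}$ dyadic intervals $I$ of length $\delta=2^{-m}$ satisfy $\eta(I)\cap\gamma\ne\emptyset$.
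\end{lem}

\begin{proof}
The path $\gamma$ lies in a compact subset of $\BB D$, and $\eta(t)\to i$ as $t\uparrow\sigma$. So there is a $T<\sigma$ such that, for large $m$, only intervals $I\subset[0,T]$ can contribute. Cut $\gamma$ into at most $C\delta^{-1/3}$ arcs of $d$-length at most $\delta^{1/3}$, and fix a small $\zeta>0$.

\step{Step 1: few arcs are hit by $\eta$.} By~\eqref{eq-euclid}, each arc has Euclidean diameter at most $C\delta^{\beta/3}$, where $C$ depends only on $h$. The range of $\eta$ is independent of $h$. So by~\eqref{eq-hit}, the conditional expectation given $h$ of the number of arcs hit by $\eta$ is at most $C\delta^{-1/3+\beta/12}$. By Markov's inequality and the Borel--Cantelli lemma, at most $\delta^{-1/3+\beta/13}$ arcs are hit, for all large $m$.

\step{Step 2: each increment has a bubble of substantial area attached to it.} Choose a constant $K$ such that, with positive probability, a Brownian disk with perimeter $1$ has area at least $1$ and diameter at most $K$. Call $k$ \emph{good} if $\mu_k(B_k)\ge\Delta_k^2$ and $\diam B_k\le K\Delta_k^{1/2}$. Given $Z$, the indices are good independently with a fixed positive probability. So by Lemma~\ref{lem-stable}(c) and the Borel--Cantelli lemma, for large $m$ the interior of every dyadic interval $I\subset[0,T]$ of length $\delta$ contains a time $\tau_k$ such that
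\[
\mu(U_k)\ge\delta^{4/3+2\zeta}\qquad\text{and}\qquad\diam U_k\le\delta^{1/3}.
\]
The closure of $U_k$ contains $\eta(\tau_k)$, and different intervals give disjoint sets $U_k$.

\step{Step 3: each arc meets few increments.} By Proposition~\ref{prop-curve} and Lemma~\ref{lem-sle-system}, $\diam\eta(I)\le C\delta^{1/3-\zeta}$. So if $\eta(I)$ meets a given arc, the bubble found in Step 2 lies within $d$-distance $C\delta^{1/3-\zeta}$ of the first point of that arc. By~\eqref{eq-volume}, the ball of this radius has area at most $C\delta^{4/3-5\zeta}$. Hence each arc meets at most $C\delta^{-7\zeta}$ of the sets $\eta(I)$.

Combining this with Step 1, and taking $\zeta$ small, proves the lemma with $\alpha=\beta/14$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-compare}}\label{sec-compare-proof}

We first check that every identification made by SLE$_6$ inside $\BB D$ is also made in $\wt H$.

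\begin{lem}\label{lem-phi}
In the setting of Proposition~\ref{prop-compare}, there is a map $\phi:\BB D\to\wt H$ such that $\phi(\eta(t))=\wt\eta(t)$ whenever $\eta(t)\in\BB D$, and $\phi(f_k(x))=\wt f_k(x)$ whenever $f_k(x)\in\BB D$.
\end{lem}

\begin{proof}
Let $z\in\BB D\cap\eta$, let $s$ be the first time at which $\eta$ visits $z$, and let $t>s$ be another such time. Take $q\in\mcl T\cap(s,t)$. Then $\eta(t)\notin D_q$. By Lemma~\ref{lem-sle-system} we may assume that $y:=L_t=\min_{[q,t]}L$. Proposition~\ref{prop-curve}(ii), applied to both systems, gives $\ell_q(y)=z$ and $\wt\ell_q(y)=\wt\eta(t)$. The curve $\ell_0$ takes its values in $\partial\BB D$, so $\ell_q(y)\ne\ell_0(y)$. By Proposition~\ref{prop-curve}(iii), the time $g=g(q,y)$ is therefore nonnegative and satisfies $\eta(g)=z$ and $\wt\eta(g)=\wt\eta(t)$. The choice of $s$ forces $g\in[s,q]$. Letting $q\downarrow s$ gives $\wt\eta(s)=\wt\eta(t)$.

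We can thus define $\phi(\eta(t))=\wt\eta(t)$ on $\BB D\cap\eta$, and $\phi=\wt f_k\circ f_k^{-1}$ on $U_k$. It remains to consider $x\in\partial B_k$ with $f_k(x)\in\BB D$. Write $f_k(x)=b_k(y)$ and $\wt f_k(x)=\wt b_k(y)$. As before, Proposition~\ref{prop-curve}(iii) shows that these two points are $\eta(g)$ and $\wt\eta(g)$ for the same time $g=g(\tau_k,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
\textit{Step 1: copying a path into $\wt H$.} Let $\gamma\in\Gamma$ be parameterized by length on $[0,\Lambda]$, and put $\wt\gamma=\phi\circ\gamma$. We do not yet know that $\wt\gamma$ is continuous. Fix a large $m$. Call $\eta(I)$ a \emph{cell} if $I$ is a dyadic interval of length $\delta$ and $\eta(I)$ meets $\gamma$. We have two bounds.

First, if $\gamma(a)$ and $\gamma(a')$ lie in the same cell $\eta(I)$, then Lemma~\ref{lem-phi} and Proposition~\ref{prop-curve}(i) give
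\begin{equation}\label{eq-move1}
\wt d(\wt\gamma(a),\wt\gamma(a'))\le\diam\wt\eta(I)\le C\delta^{1/3-\alpha/2}.
\end{equation}
Here $C$ does not depend on $m$, since all the intervals involved lie in a fixed $[0,T]$ with $T<\sigma$.

Second, if $\gamma$ avoids $\eta$ during $(a,a')$, then
\begin{equation}\label{eq-move2}
\wt d(\wt\gamma(a),\wt\gamma(a'))\le a'-a .
\end{equation}
Indeed, $\gamma|_{(a,a')}$ lies in a single $U_k$, and so lifts under $f_k$ to a path of length $a'-a$ in $B_k$. By compactness the lift extends continuously to $[a,a']$. By Lemma~\ref{lem-phi}, the $1$-Lipschitz map $\wt f_k$ sends its endpoints to $\wt\gamma(a)$ and $\wt\gamma(a')$.

Now travel from $a=0$ to $a=\Lambda$ by the following rule. If $\gamma(a)$ lies in a cell which has not been used, use that cell, and move to the last time at which $\gamma$ is in it. Otherwise, every cell containing $\gamma(a)$ has been used, and so is not visited after time $a$. There are finitely many cells and they are closed, so $\gamma$ avoids $\eta$ just after time $a$. In this case, move to the next time at which $\gamma$ meets $\eta$, or to $\Lambda$ if there is none.

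A move of the second kind ends at $\Lambda$ or in an unused cell, so the procedure terminates. Each cell is used at most once, and the moves of the second kind cover disjoint intervals of $[0,\Lambda]$. By~\eqref{eq-move1},~\eqref{eq-move2} and Lemma~\ref{lem-cells},
\[
\wt d(\wt\gamma(0),\wt\gamma(\Lambda))\le\Lambda+\delta^{-1/3+\alpha}\cdot C\delta^{1/3-\alpha/2}.
\]
Let $m\to\infty$. By the definition of $\Gamma$, we conclude that $\wt d(\phi(x),\phi(x'))\le d(x,x')$ for all points $x,x'\in\BB D$ with rational coordinates.

\step{Step 2: extension.} These points are dense in $H$, so the restriction of $\phi$ to them extends to a $1$-Lipschitz map $\Phi:H\to\wt H$. The continuous maps $\Phi\circ f_k$ and $\wt f_k$ agree on a dense subset of $B_k$, hence everywhere. Evaluating at the root of $B_k$ gives $\Phi(\eta(\tau_k))=\wt\eta(\tau_k)$. The jump times are dense, so $\Phi\circ\eta=\wt\eta$ on $[0,\sigma)$.

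Finally, let $y\in(0,L_0)$ and let $t$ be the first time at which $L\le y$. If $L_t=y$, then $\ell_0(y)=\eta(t)$ by Proposition~\ref{prop-curve}(ii). Otherwise $t=\tau_k$ for some $k$. Then, unless $y=L_{\tau_k-}$, we have $\ell_0(y)=b_k(y)$ by Proposition~\ref{prop-curve}(iii). The same identities hold in $\wt H$. So $\Phi\circ\ell_0=\wt\ell_0$ outside a countable set, and hence everywhere by continuity. The argument for $r_0$ is the same.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

In Section~\ref{sec-ssl} we take subsequential limits of the quadrangulation and of its pieces, but not of the exploration path. In Section~\ref{sec-identify} we apply Proposition~\ref{prop-compare} to identify the limiting space with $H$. In Section~\ref{sec-uniform} we show that the exploration path then converges to $\eta$.

\subsection{Subsequential limits}\label{sec-ssl}

For a dyadic rational $q\ge0$, let $\frk D^n_q$ be the unexplored quadrangulation $D^n_q:=\ol Q^n_{\lfloor\frk sn^{3/4}q\rfloor}$. For $k\in\BB N$, let $\frk B^n_k$ be the bubble $B^n_k$ with the $k$th largest perimeter. Ties are broken by order of creation, and $B^n_k$ is a point if there are fewer than $k$ bubbles. Each space carries its own rescaled graph metric, degree measure and boundary path. We denote the measures by $\mu^{n,q}$ and $\mu^n_k$.

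\begin{lem}\label{lem-coupling}
Every sequence of values of $n$ tending to infinity has a subsequence along which the percolated quadrangulations can be coupled with $(h,\eta)$ so that, almost surely, the following hold.
\begin{enumerate}[(a)]
\item $Z^n\to Z$.
\item For each $q$, $\frk D^n_q$ converges in the GHPU topology to a space $(\wt D_q,\wt d_q,\wt\mu_q,\wt\xi_q)$. Conditionally on $Z|_{[0,q]}$, this space is a Brownian disk with perimeter $L_q+R_q$.
\item For each $k$, $\frk B^n_k\to\frk B_k$ in the GHPU topology. For large $n$, the bubble $B^n_k$ is made at the jump of $Z^n$ which converges to the jump of $Z$ at $\tau_k$, and on the same side.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that, for each $\ep>0$, with probability tending to one no step makes two bubbles of rescaled perimeter greater than $\ep$. By (P2), such a step is a jump of $Z^n$ of size at least $\ep-o(1)$. The process $Z$ has finitely many jumps of size at least $\ep/2$, all strictly before $\sigma$. So by Proposition~\ref{prop-Z}, except on an event of arbitrarily small probability, all such steps occur before a large fixed time and while $L^n\wedge R^n$ is still above a small fixed level. There the density~\eqref{eq-density} is bounded. By~\eqref{eq-tail} and a union bound over steps, the remaining probability is $O(n^{3/4}\cdot n^{-3/2})$. This proves the claim.

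The perimeters of the bubbles made on one side in one step add up to the decrease of the corresponding coordinate of $(W^L,W^R)$, up to a bounded error. So the claim and Proposition~\ref{prop-Z} show that, jointly with $Z^n\to Z$, the rescaled perimeter, time and side of $B^n_k$ converge to $\Delta_k$, $\tau_k$ and the side of the $k$th jump.

Given all the types and colors, the bubbles are independent free Boltzmann quadrangulations. By Theorems~\ref{thm-disk} and~\ref{thm-sle}, it follows that $(Z^n,(\frk B^n_k)_k)\to(Z,(\frk B_k)_k)$ in law. In the same way, for each $q$ the pair $(Z^n|_{[0,q]},\frk D^n_q)$ converges in law, with the limit described in (b).

The whole countable family of variables is therefore tight. Pass to a subsequence along which it converges in law, and apply Skorokhod's representation theorem. Finally, sample $(h,\eta)$ from its conditional law given $(Z,(\frk B_k)_k)$.
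\end{proof}

We work in this coupling from now on, and it suffices to show that $\frk Q^n\to\frk H$ almost surely. Write $(\wt H,\wt d,\wt\mu,\wt\xi)$ for the space in (b) with $q=0$. It is the limit of $(Q^n,d^n,\mu^n,\xi^n)$, and it has the same law as $(H,d,\mu,\xi)$.

The bubbles are edge-disjoint. Those made before time $q$ are edge-disjoint from $D^n_q$, and the others are contained in it. Since our measures count degrees, passing to the limit gives
\[
\wt\mu(\wt H)\ \ge\ \wt\mu_q(\wt D_q)+\sum_{\tau_k<q}\mu_k(B_k)\ \ge\ \sum_k\mu_k(B_k)\ =\ \mu(H).
\]
The two ends have the same law. So almost surely
\begin{equation}\label{eq-total}
\wt\mu(\wt H)=\sum_k\mu_k(B_k)\qquad\text{and}\qquad\wt\mu_q(\wt D_q)=\sum_{\tau_k>q}\mu_k(B_k)\quad\text{for all } q\in\mcl T.
\end{equation}

Fix a realization for which all the almost sure statements so far hold, and embed each convergent sequence of spaces as in Section~\ref{sec-ghpu}. The inclusions of $D^n_q$ and $B^n_k$ into $Q^n$ are $1$-Lipschitz. Every subsequence therefore has a further subsequence along which all of them converge, to $1$-Lipschitz maps
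\[
\iota_q:\wt D_q\to\wt H\qquad\text{and}\qquad\wt f_k:B_k\to\wt H .
\]
We call such a subsequence \emph{admissible}. It may depend on the realization.

\subsection{Identification of the limiting space}\label{sec-identify}

Given an admissible subsequence, define
\[
\wt\ell_q(y):=\iota_q(\wt\xi_q(R_q+y)),\qquad\wt r_q(y):=\iota_q(\wt\xi_q(R_q-y)),
\]
and define $\wt b_k$ by~\eqref{eq-b} with $\wt f_k$ in place of $f_k$. Thus $\wt\ell_q$ and $\wt r_q$ are the uniform limits of the white and black arcs of $D^n_q$, parameterized by rescaled height. By (P2) and Lemma~\ref{lem-coupling}(c), $\wt b_k$ is the uniform limit of the boundary of $B^n_k$, also parameterized by rescaled height.

\begin{prop}\label{prop-isometry}
Almost surely, for every admissible subsequence, $(\wt\ell_q,\wt r_q,\wt b_k)$ is a boundary system for $Z$, and the map $\Phi$ of Proposition~\ref{prop-compare} is an isometry from $H$ onto $\wt H$ with $\Phi_*\mu=\wt\mu$ and $\Phi\circ\xi=\wt\xi$.
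\end{prop}

\begin{proof}
\textit{Step 1: the boundary system.} The two arcs of $D^n_q$ end at the same vertex, which gives (B1). Condition (B4) follows from Lemmas~\ref{lem-B4} and~\ref{lem-coupling}(b).

The process $Z$ is continuous at dyadic times, so $\min_{[p,q]}L^n\to\min_{[p,q]}L$. Likewise, the minimum of $L^n$ from time $q$ until just before $B^n_k$ is made converges to $\inf_{[q,\tau_k)}L$. Hence (P1) and (P2) give the identities in (B2) and (B3) at all heights in the interiors of the stated ranges. They extend to the endpoints by continuity.

\step{Step 2: the measure and the boundary path.} By edge-disjointness, $\mu^n\ge\sum_{k\le N}\mu^n_k$ for each $N$, where $\mu_k^n$ is viewed as a measure on $Q^n$. In the limit, $\wt\mu\ge\sum_k(\wt f_k)_*\mu_k$. By~\eqref{eq-total} the total masses agree, so this is an equality. Together with~\eqref{eq-mass-sle} and the relation $\Phi\circ f_k=\wt f_k$, this gives $\Phi_*\mu=\wt\mu$. Since $\wt\mu$ has full support and $\Phi(H)$ is compact, $\Phi$ is onto. The path $\xi$ is $r_0$ reversed followed by $\ell_0$, and similarly for $\wt\xi$. So $\Phi\circ\xi=\wt\xi$.

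\step{Step 3: distances.} Since $\Phi$ is $1$-Lipschitz and $\Phi_*\mu=\wt\mu$,
\begin{equation}\label{eq-mean-dist}
\iint\wt d\;d\wt\mu\,d\wt\mu=\iint\wt d(\Phi(x),\Phi(x'))\,d\mu(x)\,d\mu(x')\le\iint d\;d\mu\,d\mu .
\end{equation}
The two outer expressions are finite random variables which do not depend on the admissible subsequence. They have the same law, so they are almost surely equal. On this event, for any admissible subsequence, $\wt d(\Phi(x),\Phi(x'))=d(x,x')$ for $\mu\otimes\mu$-almost every $(x,x')$. Both sides are continuous and $\mu$ has full support, so equality holds everywhere.
\end{proof}

\subsection{Convergence of the exploration path}\label{sec-uniform}

Fix an admissible subsequence, and use $\Phi$ to identify $\wt H$ with $H$. Then $Q^n$ and $H$ lie in one compact space, in which $(Q^n,\mu^n,\xi^n)\to(H,\mu,\xi)$, and the tip curve of $(\wt\ell_q,\wt r_q,\wt b_k)$ is $\eta$. We set $\eta(\infty)=i$.

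\begin{lem}\label{lem-limit-points}
Let $p\in\mcl T$ and $q\in\mcl T\cup\{\infty\}$ with $p<q$. Let $t^n\ge p$, and if $q<\infty$ assume that $\limsup_n t^n<q$. Then every limit point of $\eta^n(t^n)$ belongs to $\eta([p,q])$.
\end{lem}

\begin{proof}
The idea is that the exploration is always close to a large bubble, and that it can only reach that bubble through boundary which was created after time $p$.

Let $x^n$ be the tip at rescaled time $t^n$, so that $d^n(x^n,\eta^n(t^n))\to0$. Pass to a subsequence along which $x^n$ converges to a point $x$, and fix $\theta>0$. For large $n$, the vertex $x^n$ lies on a face $F^n$ of $D^n_p$ which is peeled no later than time $q$. So $F^n$ is not a face of any bubble, nor of $D^n_q$ if $q<\infty$.

\step{Step 1: finding a large bubble nearby.} The measure $\wt\mu_p$ has full support in the compact space $\wt D_p$. So there is a $c>0$ such that, for large $n$, every ball of radius $\theta$ in the rescaled graph metric of $D^n_p$ has $\mu^{n,p}$-mass at least $c$. Choose $N$ with $\sum_{k>N}\mu_k(B_k)<c$. By~\eqref{eq-total}, for large $n$ the nonnegative measure
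\[
\mu^{n,p}-\sum_{k\le N,\ \tau_k>p}\mu^n_k
\]
has total mass less than $c$. Hence there is a path in $D^n_p$, of rescaled length at most $\theta$, from $x^n$ to a vertex of some $B^n_k$ with $k\le N$ and $\tau_k>p$. After passing to a further subsequence, $k$ does not depend on $n$.

\step{Step 2: the entrance point is on new boundary.} Let $V^n=B^n_k$ if $\tau_k<q$. Otherwise let $V^n=D^n_q$, which contains $B^n_k$ for large $n$. Let $z^n$ be the first vertex of $V^n$ on the path from Step 1.

Then $z^n$ is incident to a face of $D^n_p$ which is not a face of $V^n$. If $z^n=x^n$, this face is $F^n$. Otherwise it is a face of $D^n_p$ adjacent to the edge by which the path arrives at $z^n$. In particular $z^n\in\partial V^n$. Moreover, the two edges of $\partial V^n$ at $z^n$ cannot both belong to $\partial D^n_p$. If they did, then since both boundaries are simple, every face of $D^n_p$ at $z^n$ would be a face of $V^n$.

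\step{Step 3: passing to the limit.} Let $z$ be a limit point of $z^n$, so that $d(x,z)\le\theta$.

If $V^n=D^n_q$, then Step 2 and (P1) show that $z=\wt\ell_q(y)$ for some $y\ge\min_{[p,q]}L$, or that the same holds on the right side.

If $V^n=B^n_k$, say with the bubble on the left, then Step 2, (P1) and (P2) leave two possibilities. Either $z=\wt b_k(y)$ for some $y\ge\inf_{[p,\tau_k)}L$, or $z$ is the common endpoint $\eta(\tau_k)$ of the closed curve $\wt b_k$.

In every case, Proposition~\ref{prop-curve}(iii) and~\eqref{eq-g} give $z\in\eta([p,q])$. Since $\theta$ is arbitrary and $\eta([p,q])$ is compact, $x\in\eta([p,q])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Along an admissible subsequence, let $t^n\to t\in[0,\infty]$. If $t<\sigma$, apply Lemma~\ref{lem-limit-points} with $p\uparrow t$ and $q\downarrow t$, taking $p=0$ when $t=0$. If $t\ge\sigma$, apply it with $p\uparrow\sigma$ and $q=\infty$. Since $\eta$ is continuous on $[0,\infty]$ and constant after $\sigma$, in both cases $\eta^n(t^n)\to\eta(t)$. So $\eta^n\to\eta$ uniformly, and hence $\frk Q^n\to\frk H$ in the GHPU topology along this subsequence.

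Almost surely, every subsequence contains an admissible one. Therefore $(\frk Q^n,Z^n)\to(\frk H,Z)$ almost surely in the coupling of Lemma~\ref{lem-coupling}. The initial sequence in that lemma was arbitrary, so $(\frk Q^n,Z^n)\to(\frk H,Z)$ in law.
\end{proof}

\end{document}
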